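\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\lVert #1\rVert^2}
\DeclareMathOperator{\df}{def}

\begin{document}

\title{Realizing lattice embeddings by definite fillings of lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Donaldson's theorem restricts the intersection forms of smooth negative-definite fillings of a connected sum of lens spaces. We show that it is the only restriction in two situations: when the canonical plumbing has at most two vertices of weight $-2$, and when the form, with its $\langle-1\rangle$ summands removed, has rank at most seven less than that of the plumbing. Both numbers are optimal. We also give a formula for the smallest second Betti number of a negative-definite filling when no weight is $-2$. For every connected sum of lens spaces, we determine up to universal constants how far the canonical plumbing is from being minimal.
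\end{abstract}
\maketitle

\section{Introduction}
Which definite lattices are intersection forms of smooth 4-manifolds with a given boundary? For lens spaces, Donaldson's diagonalization theorem \cite{Don} gives a necessary condition that can be tested by a finite search. This article is about its sufficiency.

Let $L(p,q)$ denote $-p/q$-surgery on the unknot, where $p>q>0$. If $p/q=[a_1,\dots,a_n]^-$ is the negative continued fraction with all $a_i\geq2$, then $L(p,q)$ bounds the \emph{canonical plumbing} $X(p,q)$ on the linear graph with weights $-a_1,\dots,-a_n$. We denote this graph by $(a_1,\dots,a_n)$. For $L=\#_iL(p_i,q_i)$, let $P$ be the disjoint union of the graphs of the summands. Its number of vertices is $|P|=b_2(\natural_iX(p_i,q_i))$. Put
\[
\delta(L)=|P|-\min\{b_2(X)\mid X\text{ is a smooth negative-definite filling of }L\}.
\]

The manifold $L$ also bounds the positive-definite plumbing $-\natural_iX(p_i,p_i-q_i)$. We write $\Gamma$ for its graph, the \emph{dual} of $P$, and $Q_\Gamma$ for its intersection form. Call a negative-definite lattice $Q$ \emph{admissible} for $L$ if $-Q$ is the orthogonal complement of some embedding of $Q_\Gamma$ in a standard lattice $\Z^N$. By Donaldson's theorem, the intersection form of every negative-definite filling is admissible.

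Aceto, McCoy and Park \cite[Theorem 1.1]{AMP} used this to show that $\delta(L)=0$ exactly when $P$ avoids ten induced subgraphs, and they found all negative-definite forms filling such an $L$. Fung and Park \cite[Theorem B]{FP} did the same for $\delta(L)\leq1$, with seventeen subgraphs. Both lists exclude a pair of nonadjacent vertices of weight $-2$, so every manifold in these two classifications satisfies hypothesis (a) of our main result.

\begin{thm}\label{thm:main}
Let $L$ be a connected sum of lens spaces with canonical plumbing graph $P$, and let $Q$ be a negative-definite lattice. Suppose that either
\begin{enumerate}[label=(\alph*),font=\upshape]
\item $P$ has at most two vertices of weight $-2$; or
\item $Q\cong Q'\oplus\langle-1\rangle^j$, where $Q'$ has no element of square $-1$ and has rank at least $|P|-7$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}[label=(\roman*),font=\upshape]
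\item $Q$ is the intersection form of a smooth filling of $L$;
\item $Q$ is admissible for $L$.
\end{enumerate}
The equivalence fails, even for a single lens space, if two is replaced by three in \textup{(a)} or if $7$ is replaced by $8$ in \textup{(b)}.
\end{thm}

Under (a), this classifies all negative-definite forms filling $L$, with no bound on $\delta(L)$. Under (b), there is no hypothesis on $L$.

Fung and Park also proved the following lattice-theoretic result \cite[Theorem A]{FP}. For each $k\geq1$ there is a finite set $S_k$ of weighted graphs such that $Q_\Gamma$ embeds in $\Z^{|P|+|\Gamma|-k}$ if and only if $P$ has an induced subgraph in $S_k$. The two lists above are $S_1$ and $S_2$. Theorem~\ref{thm:main} turns this into a statement about smooth fillings for every $k$.

\begin{cor}\label{cor:allk}
Suppose that $P$ has at most two vertices of weight $-2$, or that $P$ has no induced subgraph in $S_8$. Then for every $k\geq1$ the following are equivalent:
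\begin{enumerate}[label=(\roman*),font=\upshape]
\item every smooth negative-definite filling $X$ of $L$ has $b_2(X)>|P|-k$;
\item $Q_\Gamma$ does not embed in $\Z^{|P|+|\Gamma|-k}$;
\item $P$ has no induced subgraph in the finite set $S_k$.
\end{enumerate}
\end{cor}

\subsection{The size of a minimal filling}
When no weight equals $-2$, the search over embeddings can be carried out once and for all.

\begin{thm}\label{thm:formula}
If $P$ has no vertex of weight $-2$, then
\[
\delta(L)=\max\big(m_1+m_2+2\lfloor m_2/2\rfloor+5m_5\big),
\]
where the maximum is over the induced subgraphs of $P$ whose components are $m_1$ copies of $(4)$, $m_2$ copies of $(3,3)$ and $m_5$ copies of $(3,3,3,3,3)$.
\end{thm}

For example, if $P$ is a chain of $6j-1$ vertices of weight $-3$, then the smallest negative-definite filling has $b_2=j-1$.

For arbitrary $P$, let $n_2$ and $n_4$ be the numbers of vertices of weight $-2$ and $-4$, and let $n_{33}$ be the number of edges joining two vertices of weight $-3$. The next result is a quantitative counterpart of the theorem of Aceto, McCoy and Park.

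\begin{thm}\label{thm:bounds}
Every connected sum of lens spaces satisfies
\[
\tfrac13(n_2+n_4+n_{33})-1\ \leq\ \delta(L)\ \leq\ 14n_2+n_4+2n_{33}.
\]
\end{thm}

\begin{rem}
The coefficients of $n_4$ and $n_{33}$ in the upper bound are optimal. Equality holds for sums of copies of $L(4,1)$ and for sums of an even number of copies of $L(8,3)$. We make no such claim for the coefficient $14$.
\end{rem}

\subsection{Comparison with earlier work}
In \cite{AMP,FP}, small fillings are obtained by first listing the relevant graphs and then finding a rational blow-down for each one. Lisca's classification of the sums of lens spaces that bound rational homology balls \cite{Lis1,Lis2} likewise constructs the balls family by family. Particular lattice embeddings have been realized by configurations of spheres by Stipsicz, Szab\'o and Wahl \cite{SSW} and by Ballinger \cite{Bal}. Here the filling is built directly from the embedding, so no list is needed. We use adjusted weights as in \cite{AMP}, and the reduction in Section~\ref{sec:defect} is in the spirit of Lisca's contractions. The example showing that $7$ is optimal is due to Fung and Park \cite{FP}. For the symplectic version of the minimality problem, see \cite{Fung}.

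We do not determine $\delta(L)$ for every $L$. For $L(n,n-1)$, that would amount to finding the least $b_2$ of a closed positive-definite 4-manifold containing a sphere of square $n$. Our results also leave the following case open.

\begin{ques}
Suppose that $n_2\geq3$ and that $P$ has an induced subgraph in $S_8$. Must $\delta(L)\geq7$?
\end{ques}
A positive answer would remove the hypothesis of Corollary~\ref{cor:allk} for all $k\leq7$.

\subsection{Proof outline for Theorem~\ref{thm:main}}
Given an embedding in $\Z^N$, we represent the vertices of $\Gamma$ by lines and conics in $N$ copies of $\CP$. We cancel each unwanted pair of intersection points by a connected sum of the ambient manifolds at those points. This creates genus in the surfaces, but it also creates first homology in the 4-manifold. Surgery on a rationally essential loop in a surface removes both without changing $b_2$. Whether there are enough such loops is a combinatorial question about the embedding. Most of the work lies in showing that there are, under either hypothesis. No computer calculation is used.

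\subsection*{Structure of the article}
Section~\ref{sec:topology} contains the construction and reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:technical}. The two parts of that theorem are proved in Sections~\ref{sec:defect} and~\ref{sec:two}, with preliminaries on the dual graph in Section~\ref{sec:dual}. Theorems~\ref{thm:formula} and~\ref{thm:bounds} are proved in Section~\ref{sec:size}.

\subsection*{Notation and conventions}
Manifolds are smooth, compact and oriented, and fillings are connected. The intersection form $Q_X$ is defined on $H_2(X;\Z)$ modulo torsion. The lattice $\Z^N$ is positive-definite with orthonormal basis $e_1,\dots,e_N$. We identify the vertices of an embedded graph $\Gamma$ with their images, and write $\Gamma^\perp$ for their orthogonal complement. We freely change the signs of vertices and of basis vectors. Thus adjacent vertices have product $\pm1$, other pairs of distinct vertices are orthogonal, and the weight of $v$ is $\norm v\geq2$. A vertex $v$ \emph{meets} the coordinate $k$ (or $e_k$) if its \emph{entry} $v\cdot e_k$ is nonzero.

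\section{Topology and the proof of Theorem~\ref{thm:main}}\label{sec:topology}
We use two facts from \cite{AMP}. First, the lattice of a disjoint union of linear graphs with weights at least $2$ is positive-definite and has no unit vectors \cite[Lemma 3.4]{AMP}. Second, let $W$ and $X$ be fillings of a rational homology sphere with $H_1(W)=0$. Then $-Q_X$ is the orthogonal complement of $Q_W$ in the intersection form of $W\cup-X$ \cite[Lemma 2.4]{AMP}.

\subsection{Squares and closed sets}
Fix an embedding of $\Gamma$ in $\Z^N$. To distinct vertices $u,v$ and a coordinate $k$ we assign $|(u\cdot e_k)(v\cdot e_k)|$ \emph{crossings}, each with the sign of $(u\cdot e_k)(v\cdot e_k)$. A \emph{pairing} is a choice, for each $\{u,v\}$, of a maximal set of disjoint pairs of their crossings with opposite signs. It leaves one crossing of $u$ and $v$ unpaired if they are adjacent, and none otherwise.

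Each chosen pair is called a \emph{square}. A square has two vertices and two distinct coordinates, and its two crossings are its \emph{corners}. If a square has coordinates $k,l$, then $(v\cdot e_k)(v\cdot e_l)$ has opposite signs at its two vertices. Hence the squares on a given pair of coordinates form a bipartite graph on the vertices.

\begin{defn}
Let $\C$ be a set of squares. Its \emph{link} at $k$ is the multigraph with an edge $uv$ for each square in $\C$ that has vertices $u,v$ and a corner at $k$. We call $\C$ \emph{closed} if it is nonempty and all degrees in all its links are even. A \emph{block} is a set of four squares on the same two coordinates, with vertex pairs $\{a,b\}\times\{c,d\}$, such that the eight entries involved are $\pm1$.

An embedding with a pairing is \emph{tame} if all entries have absolute value at most $2$, and either there is no closed set, or there is exactly one and it is a block.
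\end{defn}

A coordinate is \emph{inner} for $\C$ if the link there has an edge, and \emph{outer} otherwise.

\subsection{Constructing fillings}
\begin{prop}\label{prop:realize}
If an embedding of $\Gamma$ is tame for some pairing, then $L$ has a filling $X$ with $-Q_X\cong\Gamma^\perp$.
\end{prop}
\begin{proof}
Let $M_1,\dots,M_N$ be copies of $\CP$. In $M_k$, choose a line $\ell_k$ and, for each vertex $v$ meeting $k$, a smooth complex curve of degree $|v\cdot e_k|$, all in general position. Reverse the orientation of this curve if $v\cdot e_k<0$. The curves are spheres, and their intersection points with one another correspond, with signs, to the crossings at $k$.

Around each corner of a square with vertices $u,v$, choose a small ball with complex coordinates $(z,w)$ in which the curves of $u$ and $v$ are $\{z=0\}$ and $\{w=0\}$. If there is a block, we instead treat its four squares together. In both of its copies of $\CP$, we take the lines of $a,b$ to be $\{z=\pm\epsilon\}$ and those of $c,d$ to be $\{w=\pm\epsilon\}$. Here $\epsilon>0$ is small, and $(z,w)$ is an affine chart whose unit ball misses the other curves. We use these two unit balls. All the balls are chosen disjoint from each other and from the $\ell_k$.

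The balls come in pairs. Since the corners of a square have opposite signs, one of the maps $(z,w)\mapsto(z,\bar w)$ and $(z,w)\mapsto(\bar z,w)$ identifies the two balls of a pair while reversing the orientation of the ball and of each curve in it. Remove the interiors of the balls and glue their boundaries by these maps.

The result is a closed oriented 4-manifold $Z_0$, possibly disconnected. It is the connected sum of the $M_k$ along a graph $G$, which has a node for each coordinate and an edge for each pair of balls. Thus $b_2(Z_0)=N$ and $H_1(Z_0)=H_1(G)$. The curves of a vertex $v$ glue to an embedded oriented surface $\Sigma_v$. This is a connected sum of spheres along the subgraph $G_v\subseteq G$ formed by the nodes and edges involving $v$. The surfaces meet one another only at the unpaired crossings.

We claim that the map $\bigoplus_vH_1(G_v)\to H_1(G)$ is injective over $\Q$. It suffices to prove this modulo $2$, so suppose that mod $2$ cycles $\gamma_v\subseteq G_v$ have sum zero. An edge coming from a single square lies in exactly two of the $G_v$, so it occurs in both of the corresponding cycles or in neither. Let $\C$ consist of the squares whose edges occur. The edge coming from the block occurs in an even number of $\gamma_a,\gamma_b,\gamma_c,\gamma_d$. Every even subset of $\{a,b,c,d\}$ is the mod $2$ boundary of a set of edges of the 4-cycle $acbd$, and we add the corresponding squares of the block to $\C$. Now the degree of $v$ in the link of $\C$ at $k$ has the parity of the degree of $k$ in $\gamma_v$, which is even. By tameness, $\C$ is empty or is the whole block. In both cases every $\gamma_v$ is zero, which proves the claim.

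Abstractly, $\Sigma_v$ is the boundary of a union of handlebodies with spine $G_v$. It therefore contains disjoint simple closed curves that project to a basis of $H_1(G_v)$, and surgery on these curves turns it into a union of spheres. Choose them to miss the other surfaces and the $\ell_k$. By the claim, all these curves together are linearly independent in $H_1(Z_0;\Q)$. Each has a neighbourhood in $(Z_0,\Sigma_v)$ of the form $(S^1\times D^3,S^1\times D^1)$, which we replace by $(D^2\times S^2,D^2\times S^0)$. Each surgery lowers $b_1$ by one and raises the Euler characteristic by two, so it preserves $b_2$.

Take the connected sum of the components of the resulting manifold to obtain $Z$. For each $v$, tube its spheres together into one sphere $S_v$, along arcs whose interiors miss all the surfaces. The $\ell_k$ survive as $N$ disjoint spheres of square $1$. Since $b_2(Z)=N$, they form an orthonormal basis of $Q_Z$. We still have $S_v\cdot\ell_k=v\cdot e_k$, so $S_v$ represents $v$. Moreover, $S_u$ and $S_v$ meet once transversely if $u,v$ are adjacent, and are disjoint otherwise.

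A regular neighbourhood of the spheres, with its components joined along arcs, is thus $-\natural_iX(p_i,p_i-q_i)$. Let $X$ be its exterior with the orientation reversed. Then $\partial X=L$ and $-Q_X\cong\Gamma^\perp$.
\end{proof}

\subsection{The defect and the intersection form}
Put $r_k=\sum_v(v\cdot e_k)^2$, and let $E$ be the number of edges of $\Gamma$. A coordinate is \emph{used} if $r_k>0$. The \emph{defect} of the embedding is
\begin{equation}\label{eq:def}
\df=\sum_{k\text{ used}}(r_k-1)-E.
\end{equation}
Riemenschneider's point rule \cite{Rie} gives $\sum_v\norm v-E=|P|+|\Gamma|$, so there are $|P|+|\Gamma|-\df$ used coordinates. The unit vectors of $\Gamma^\perp$ come exactly from the unused coordinates. Hence $\Gamma^\perp$ is the sum of a diagonal lattice and a lattice of rank $|P|-\df$ without unit vectors.

\begin{thm}\label{thm:technical}
An embedding of $\Gamma$ is tame for every pairing provided that either
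\begin{enumerate}[label=(\alph*),font=\upshape]
\item $P$ has at most two vertices of weight $-2$; or
\item the defect is at most $7$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:technical}]
If $X$ is a negative-definite filling, then Donaldson's theorem applied to the union of $-X$ and $-\natural_iX(p_i,p_i-q_i)$ shows that $Q_X$ is admissible. The converse follows from Theorem~\ref{thm:technical} and Proposition~\ref{prop:realize}.

For optimality, we give two lens spaces for which the zero lattice is admissible but does not fill. A filling with $b_2=0$ can be surgered to a rational homology ball. By \cite[Theorem 1.2]{Lis1}, if $L(p,q)$ bounds such a ball, then $p=m^2$, and one of the residues $\pm q^{\pm1}$ modulo $p$, taken in $(0,p)$, has one of the following forms:
\begin{itemize}
\item $mk\pm1$;
\item $d(m\pm1)$, where $d>1$ divides $2m\mp1$;
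\item $d(m\pm1)$, where $d>1$ is odd and divides $m\pm1$.
\end{itemize}

For $L(4624,1911)$ we have $P=(3,2,4,3,3,2,3,3,2,3)$, so $n_2=3$. The dual has weights $2,4,2,3,3,4,3,4,2$, and it embeds in $\Z^9$ as
\begin{gather*}
e_5+e_8,\quad e_1-e_2+e_4+e_5,\quad e_1-e_6,\quad e_1+e_2+e_3,\quad e_3+e_7-e_9,\\
e_1-e_3-e_4+e_6,\quad e_4-e_5+e_8,\quad e_2-e_3+e_4+e_7,\quad e_7+e_9.
\end{gather*}
Here $m=68$, and the four residues are $1911$, $1943$, $2681$ and $2713$. None is $\pm1$ modulo $68$. The only one divisible by $67$ or $69$ is $1943=29\cdot67$, and $29$ divides neither $137$ nor $67$. So there is no rational homology ball.

For $L(9,8)$ we have $|P|=8$, and the dual embeds in $\Z$ as $3e_1$. A rational homology ball would give an embedding of a chain of eight vertices of weight $2$ in $\Z^8$. This is impossible, since such a chain needs nine coordinates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:allk}]
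The equivalence of (ii) and (iii) is \cite[Theorem A]{FP}. In particular, if $P$ avoids $S_8$, then every embedding has defect at most $7$. Under either hypothesis, therefore, every admissible lattice fills $L$. This gives the equivalence of (i) and (ii).
\end{proof}

\section{Embeddings of small defect}\label{sec:defect}
This section proves Theorem~\ref{thm:technical}(b). We first discard the part of the embedding that plays no role in the closed sets under consideration.

\begin{lem}\label{lem:reduce}
Let $\D$ be a union of closed sets. By deleting vertices and outer coordinates, we can obtain an embedded union of linear graphs with weights at least $2$, together with a pairing containing $\D$, such that:
\begin{enumerate}[label=(\alph*),font=\upshape]
\item the defect has not increased;
\item every vertex occurs in $\D$;
\item every outer coordinate has $r_k\geq2$, and if $r_k=2$, then its crossing is paired.
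\end{enumerate}
\end{lem}
\begin{proof}
In the intermediate steps we allow weight $1$, and we always discard unused coordinates. Let $v$ be a vertex not occurring in $\D$, of degree $d(v)$. Let $s$ be the sum of the squares of its entries in the coordinates that it shares with other vertices. By \eqref{eq:def}, deleting $v$ lowers the defect by at least $s-d(v)$. This is nonnegative unless $d(v)=2$ and $s=1$.

In that case, the shared coordinate $k$ is met only by $v$ and its neighbours $u,u'$, with entries $\pm1$. It is outer, because a link of a closed set cannot be a single edge. After deleting $v$, we also delete $k$. This makes $u$ and $u'$ adjacent, leaves the partner of their crossing at $k$ unpaired, and lowers the defect by $2$. The graph is still a union of linear graphs.

Repeating this gives (a) and (b). Now delete each coordinate with $r_k=1$, and each coordinate with $r_k=2$ whose crossing is unpaired. These are outer, and deleting them preserves the defect. Every vertex still meets two inner coordinates, so it has weight at least $2$.
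\end{proof}

Suppose that the defect is at most $7$. After the reduction, let there be $m$ vertices, $c$ components, and $N$ coordinates, of which $q$ are inner. Let $R$ be the sum of $r_k$ over the inner coordinates. The vertices are linearly independent, so $N\geq m$. Therefore
\begin{equation}\label{eq:R}
7\geq\df\geq(R-q)+(N-q)-(m-c)\geq R-2q+c.
\end{equation}
In particular, $R-2q\leq6$. We call the case $R-2q=6$ \emph{tight}. In the tight case the graph is connected, there are $m-q$ outer coordinates with one crossing each, and every unpaired crossing is at an inner coordinate.

\begin{lem}\label{lem:minimal}
If the defect is at most $7$, then all entries have absolute value at most $2$, and every minimal closed set is a block.
\end{lem}
\begin{proof}
The unpaired crossings at $k$ form a forest on the vertices meeting $k$. Hence the defect is at least the sum of $a^2-1$ over all nonzero entries $a$. This proves the first assertion.

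Let $\C$ be a minimal closed set with $t$ squares, and apply Lemma~\ref{lem:reduce} to it. Each square has one negative corner. The negative edges of a link form a cut in a graph with even degrees, so their number is even. Thus $t$ is even.

Let $B$ be the bipartite graph joining each vertex to the coordinates it meets. Squares give 4-cycles in $B$, and closed sets are the mod $2$ relations among these cycles. By minimality, the union $B_\C$ of the 4-cycles of $\C$ is connected and has $b_1(B_\C)\geq t-1$. It follows that $B$ is connected too. If $\tau$ entries equal $\pm2$, then \eqref{eq:def} becomes
\begin{equation}\label{eq:B}
3\tau+b_1(B)+c=\df+1\leq8.
\end{equation}
So $t\leq8$, with $\tau\leq1$ if $t=4$, and $\tau=0$ if $t\geq6$. The links have $2t$ edges in total. A nonempty link has at least three edges unless it is a double edge, and a multiple edge requires an entry $\pm2$ in that coordinate. The following cases are therefore exhaustive.

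\smallskip\noindent\textbf{Case 1.} \emph{$t=2$.}
Here $m=q=2$, and both inner coordinates contain an entry $\pm2$. Thus $R\geq10$, and we are in the tight case. There are no outer coordinates, so the two vertices have even product. This contradicts connectedness.

\smallskip\noindent\textbf{Case 2.} \emph{$q=2$ and $t\in\{4,6\}$.}
The two links are the same simple bipartite graph, which must be a $t$-cycle. Since $R\leq10$, we have $t=4$, and the eight entries involved are $\pm1$. So $\C$ is a block.

\smallskip\noindent\textbf{Case 3.} \emph{$(t,q)=(4,3)$ or $(6,4)$.}
In the first situation, the links are a double edge $uv$ and two copies of a triangle $uvw$, so $m=3$. In the second, the links are four triangles, and $b_1(B_\C)=9-m\geq5$ gives $m\leq4$. In both, every crossing between entries belonging to $B_\C$ is a corner of $\C$. These entries therefore contribute zero to all products of distinct vertices. They contribute $8$ to $\sum(r_k-1)$, and all other nonzero entries are $\pm1$. Thus $\df=8+x-E$, where $x$ is the number of further nonzero entries in inner coordinates plus the sum of $r_k-1$ over outer coordinates. We must have $x<E\leq3$.

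The edges of the plumbing graph are the pairs of vertices with odd product. So the graph is a mod $2$ sum of the following pieces: a complete graph on $r_k$ vertices for each outer coordinate, and a single edge or a three-edge star for each further inner entry. If $x=0$, then $E=0$. If $x=1$, then $E=1$, since a star is not linear. If $x=2$, then the graph is a triangle or has an even number of edges. None of these is a union of linear graphs with $x<E\leq3$.

\smallskip\noindent\textbf{Case 4.} \emph{$(t,q)=(6,3)$.}
No link has six edges, since the other two would then be bipartite triangles. So the links are cycles of lengths $3,4,5$ or $4,4,4$. Hence $R=12$, and we are in the tight case. With lengths $3,4,5$, there are $3+6+10+(m-3)$ crossings, of which $m-1$ are unpaired. The number of paired crossings would be odd, which is impossible.

With lengths $4,4,4$, each pair of inner coordinates carries two squares. We obtain three edge-disjoint graphs with two edges each, any two of which form a 4-cycle. One possibility is that they are paths with common ends $a,b$. Then no unpaired crossing joins $\{a,b\}$ to a midpoint, which contradicts connectedness. The other is that they are the three perfect matchings on $m=4$ vertices. Then all four vertices meet all three inner coordinates, and there is only one outer crossing. So five products are odd, which is impossible.

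\smallskip\noindent\textbf{Case 5.} \emph{$t=8$.}
By \eqref{eq:B}, we have $c=1$ and $b_1(B)=b_1(B_\C)=7$. Outer coordinates have degree at least two in $B$, so $B=B_\C$. Thus $m\leq N=q\leq5$ and $R=m+q+6$. If $m\leq4$, then every link is a cycle, so $R=16$ and $q\geq6$, a contradiction. So $m=q=5$ and $R=16$, and the $r_k$ are $3,3,3,3,4$. This gives $18$ crossings, but we need $16$ corners and $4$ unpaired crossings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}\textup{(b)}]
Every closed set is a disjoint union of minimal ones, so it remains to rule out two distinct blocks. Apply Lemma~\ref{lem:reduce} to their union. If $q=4$, then $R\geq16$, contrary to \eqref{eq:R}. If $q=3$, then we are in the tight case with $R=12$, so the blocks have the same four vertices. As in Case 4 above, five products are odd.

If $q=2$, then the blocks have different vertex sets, so we are in the tight case with $m=5$. The blocks then have the form $\{a,b\}\times\{u,v\}$ and $\{a,b\}\times\{u,w\}$. No unpaired crossing joins $\{a,b\}$ to $\{u,v,w\}$, which contradicts connectedness.
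\end{proof}

\section{Dual plumbings and light vertices}\label{sec:dual}
Following \cite{AMP}, the \emph{adjusted weight} of a vertex of $\Gamma$ is $w'(v)=\norm v-d(v)$. Write $a^{[n]}$ for a string of $n$ copies of $a$. By \cite[Lemma 3.5]{AMP}, a component $(2^{[a_0]},b_1,2^{[a_1]},\dots,b_k,2^{[a_k]})$ of $P$, with all $b_i\geq3$, has dual with adjusted weights
\begin{equation}\label{eq:dual}
a_0+1,\ 0^{[b_1-3]},\ a_1+1,\ \dots,\ 0^{[b_k-3]},\ a_k+1.
\end{equation}
Call $v$ \emph{light} if $w'(v)\leq1$, and \emph{heavy} otherwise. A light vertex either has weight $2$ and at least one neighbour, or has weight $3$ and two neighbours. By \eqref{eq:dual},
\begin{equation}\label{eq:n2}
n_2=\sum_{v\text{ heavy}}(w'(v)-1).
\end{equation}
The next two lemmas hold for every embedding of every $\Gamma$.

\begin{lem}\label{lem:ends}
Let $p\geq2$, and suppose that $\sum c_vv\in p\Z^N$ for integers $c_v$. If $p\nmid c_v$ for some vertex of a component of $\Gamma$, then the same holds at both ends of that component. In particular, a nonempty set $S$ of vertices of degree two meets more than $|S|$ coordinates.
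\end{lem}
\begin{proof}
Suppose that $p$ divides the coefficient at one end, and let $v$ be the first vertex from that end with $p\nmid c_v$. The product of the preceding vertex with the sum is $\pm c_v$ modulo $p$, a contradiction.

If $S$ met at most $|S|$ coordinates, it would span a sublattice of finite index in $\Z^{|S|}$. This sublattice has no unit vectors, so it is proper. Then $S$ would be linearly dependent modulo some prime, contrary to the first assertion.
\end{proof}

\begin{lem}\label{lem:light}
\begin{enumerate}[label=(\alph*),font=\upshape]
\item Adjacent light vertices share exactly one coordinate. Nonadjacent light vertices share no coordinate, or share exactly two and form a square. In particular, two light vertices never have two crossings of the same sign.
\item The light vertices meeting a given coordinate induce either a path with at most four vertices (possibly empty), or the disjoint union of a single vertex and a path with one or two vertices.
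\end{enumerate}
\end{lem}
\begin{proof}
If light vertices $u,v$ share three coordinates, then both have degree two and $u+v\in2\Z^N$. This contradicts Lemma~\ref{lem:ends}, and (a) follows by parity.

For (b), it suffices to rule out three pairwise nonadjacent vertices, and four vertices inducing two disjoint edges. Write these $r\in\{3,4\}$ vertices as $v=e+\bar v$, where $e$ is the given basis vector. Then $\norm{\bar v}\leq2$. Also, $\bar u\cdot\bar v$ is $-1$ for the $r$ nonadjacent pairs and $0$ for adjacent pairs. So $\norm{\sum\bar v}\leq2r-2r=0$. Hence all $r$ vertices have weight $3$, and their sum is $re$. This contradicts Lemma~\ref{lem:ends}.
\end{proof}

\section{Plumbings with at most two vertices of weight $-2$}\label{sec:two}
We now prove Theorem~\ref{thm:technical}(a). Throughout this section $n_2\leq2$. By \eqref{eq:n2}, either there is at most one heavy vertex, with $w'\leq3$, or there are two, both with $w'=2$. All weights are at most $5$, so all entries have absolute value at most $2$.

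Fix a pairing and a closed set $\C$. Every edge of a link lies on a cycle of that link. By Lemma~\ref{lem:light}, the edges of a link between light vertices form a forest. Consequently,
\begin{equation}\label{eq:heavy}
\text{every cycle in a link of $\C$ contains a heavy vertex.}
\end{equation}

\begin{lem}\label{lem:twoheavy}
All entries are $0$ or $\pm1$, and two heavy vertices occur in $\C$.
\end{lem}
\begin{proof}
A vertex $2e_1$ would be isolated, with $w'=4$. So a vertex with an entry $\pm2$ has the form $h=2e_1+e_2$, and it is the only heavy vertex. A vertex forming a square with $h$ has the form $\pm(e_1-e_2)+\cdots$. By Lemma~\ref{lem:light}(a) there is at most one such vertex. So $h$ lies in at most one square and cannot occur in $\C$, contrary to \eqref{eq:heavy}.

Thus all entries are $0$ or $\pm1$, and links are simple graphs. No two vertices share four coordinates. Otherwise both would have weight $4$ and degree two, and their sum would lie in $2\Z^N$.

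Call two vertices \emph{twins} if they share three coordinates. Twins are adjacent. One of their three crossings differs in sign from the other two, and we call its coordinate their \emph{odd coordinate}. Twins form exactly one square, and it has a corner at the odd coordinate. Conversely, adjacent vertices that form a square are twins.

Suppose that $h$ is the only heavy vertex in $\C$. Call a square \emph{light} if both its vertices are light. By \eqref{eq:heavy}, every inner coordinate is met by $h$ and carries a corner of a light square of $\C$. Let $ab$ be such a square, with coordinates $e_1,e_2$. One of its vertices, say $a$, has crossings of equal sign with $h$ at $e_1$ and $e_2$. So $a$ is a twin of $h$, and we may write
\[
h=e_1+e_2+e_3+\cdots,\qquad a=e_1+e_2-e_3.
\]
By Lemma~\ref{lem:light}(a), the vertex $b$ is determined by $a$. Since $h$ has at most two twins, $\C$ has at most two light squares.

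We may assume that the square $ha$ has no corner at $e_2$. As $a$ has even degree in the link at $e_2$, there is a second light square $ab'$ in $\C$, with $b'\neq b$. Its coordinates must be $e_2,e_3$. The crossings of $a$ and $h$ there have opposite signs, so $b'$ is a twin of $h$. Their odd coordinate is not $e_1$, by Lemma~\ref{lem:light}(a). The inner coordinates are just $e_1,e_2,e_3$, so the square $hb'$ is not in $\C$. Hence $b'$ lies in exactly one square of $\C$, a contradiction.
\end{proof}

From now on, let $g$ and $h$ be the heavy vertices. Each has weight at most $4$, and has degree two if its weight is $4$.

\begin{lem}\label{lem:twins}
The odd coordinate of a pair of twins is outer. Consequently, the two vertices of every square of $\C$ are nonadjacent.
\end{lem}
\begin{proof}
First consider twins $a=e_1+e_2-e_3$ and $b=e_1+e_2+e_3+y$, where $\norm y\leq1$, and suppose that $e_3$ is inner. Let $u$ be another vertex with $u\cdot e_3=1$. Then $u\cdot(b-a)=2+u\cdot y$ has absolute value at most $1$. So we may write $y=e_4$ and $u=e_3-e_4+\cdots$, and $u$ is adjacent to $a$ or $b$. Two such vertices would be orthogonal and would share four coordinates. Hence the link at $e_3$ is a triangle $abu$, and $u$ is a twin of $a$ or of $b$. It is not a twin of $a$, since it would then share four coordinates with $b$. Using $u\cdot a=0$, we may therefore write $u=e_1+e_3-e_4+\cdots$. We have shown the following.
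\begin{itemize}
\item[$(*)$] Suppose that $a$ has weight $3$, and that the odd coordinate of twins $a,b$ is inner. Then $b$ has weight $4$ and has a second twin $u$ meeting that coordinate. The odd coordinate of $u,b$ is inner and is not met by $a$.
\end{itemize}
If $u$ had weight $3$, then $(*)$ applied to $u,b$ would show that $a$ meets their odd coordinate, which is false. So $u$ and $b$ both have weight $4$. It therefore suffices to rule out twins
\[
h=e_1+e_2+e_3+e_4,\qquad g=e_1+e_2-e_3+e_5
\]
with $e_3$ inner. Let $h'$ and $g'$ be the other neighbours of $h$ and $g$, respectively.

Pairing with $h-g=2e_3+e_4-e_5$ shows that a vertex orthogonal to $g$ and $h$ either equals $\pm(e_3-e_4+e_5)$ or misses $e_3$ and is orthogonal to $e_3-e_4+e_5$. A vertex of the first kind would have two neighbours, necessarily $g'$ and $h'$, and $\Gamma$ would contain a cycle. So only $g,h,g',h'$ can meet $e_3$.

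The link at $e_3$ does not contain the edge $hh'$, since $(*)$ would then imply that $h'$ misses $e_3$. Likewise it does not contain $gg'$. So it is the 4-cycle $g\,h\,g'\,h'$. Their products with $g$ and $h$ now give, up to sign,
\[
h'\in\{e_i+e_3-e_4,\ e_3+e_5+y\},\qquad g'\in\{e_j-e_3-e_5,\ -e_3+e_4+y'\},
\]
where $i,j\in\{1,2\}$ and $y,y'$ are orthogonal to $e_1,\dots,e_5$. The vertices $g',h'$ are orthogonal. Their square is in $\C$, so by \eqref{eq:heavy} both its coordinates are among $e_1,\dots,e_5$. This forces the first alternative for both vertices, with $i=j$. Then $h-h'-g+g'=2(e_4-e_5)$, and all four vertices have degree two. This contradicts Lemma~\ref{lem:ends}.
\end{proof}

\begin{lem}\label{lem:both}
Every inner coordinate is met by both $g$ and $h$.
\end{lem}
\begin{proof}
Suppose that an inner coordinate $e$ is met by only one heavy vertex, say $h$. Consider the graph of nonadjacent pairs among the vertices meeting $e$. By Lemma~\ref{lem:twins}, it contains the link at $e$, and hence an induced cycle. This cycle contains $h$, by Lemma~\ref{lem:light}. Its length $r$ is $3$ or $4$, since its complement is a forest.

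Write the vertices of the cycle as $v=e+\bar v$, and put $x=\sum\bar v$. We have $\norm{\bar h}\leq3$, and $\norm{\bar v}\leq2$ for the other vertices. The product $\bar u\cdot\bar v$ is $-1$ for nonadjacent vertices, and $0$ or $-2$ for adjacent ones. Thus $\norm x\leq1$. If $x=0$, then all but one of these bounds on norms are attained. So all but one of the $r$ vertices have degree two, and their sum is $re$. This contradicts Lemma~\ref{lem:ends}.

Hence $x$ is a unit vector, $h$ has weight $4$, and the other vertices $v_1,\dots,v_{r-1}$ have weight $3$. All of them have degree two. Since $x\cdot\bar v_i=0$, Lemma~\ref{lem:light}(a) allows us to write
\begin{equation}\label{eq:cycle}
v_i=e+f_i-f_{i+1},\qquad h=e+f_r-f_1+x,\qquad h+\sum v_i=re+x,
\end{equation}
where $e,f_1,\dots,f_r,x$ are orthonormal.

\smallskip\noindent\textbf{Case 1.} \emph{$r=4$.}
Here $h$ is adjacent to $v_2$, and $v_1$ is adjacent to $v_3$. Any other vertex $u$ has $|u\cdot(4e+x)|\leq2$, so it misses $e$. The link at $e$ is therefore our 4-cycle. So $f_2$ and $f_3$ are inner, and $g$ meets both. The preceding argument, applied at $f_2$, shows that $g$ has weight $4$. The product $g\cdot v_2$ is even, hence zero. Also $g$ is not adjacent to both $v_1$ and $v_3$, so by symmetry we may assume that $g\cdot v_3=0$. Thus
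\[
g=f_2+f_3+f_4+y.
\]
The products with $v_1$ and $h$ show that either $y=f_1$, or $y=-x$, or $y$ is a new unit vector. In the last case, $g$ is adjacent to both $h$ and $v_1$.

Let $u$ be the neighbour of $v_2$ other than $h$, with $u\cdot v_2=1$. It is light, it is orthogonal to $e$ and $h$, and it is adjacent to at most one of $v_1,v_3$. So $u$ is one of
\[
f_1+f_2+f_4,\quad -f_1-f_3-f_4,\quad -f_3-f_4+x,\quad f_2+y',\quad -f_3+y',\quad f_1+f_2+x,
\]
where $y'$ is orthogonal to $e$, $x$ and the $f_i$. The first three have $|u\cdot g|\geq2$. The next two are adjacent to $v_2$ and to one of $v_1,v_3$, so they must be orthogonal to $g$. This forces $y$ to be new, and then $\Gamma$ has a cycle through $g,h,v_2,u$ and $v_1$.

So $u=f_1+f_2+x$. If $y=f_1$, then $u\cdot g=2$. If $y$ is new, then $g$ has three neighbours. If $y=-x$, then $g,h,u,v_1,v_2,v_3$ are six vertices of degree two meeting only six coordinates, contrary to Lemma~\ref{lem:ends}. Thus this case does not occur at any inner coordinate met by just one heavy vertex.

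\smallskip\noindent\textbf{Case 2.} \emph{$r=3$.}
By \eqref{eq:cycle}, any other vertex meeting $e$ has the form $\pm(e-x)+\cdots$ and is adjacent to two of $h,v_1,v_2$. By Lemma~\ref{lem:light}(a), there is at most one such vertex. So the link at $e$ is the triangle $hv_1v_2$.

It follows that $f_2$ is inner. It is not met by $h$, so the same reasoning shows that its link is the triangle $gv_1v_2$. Thus $g$ has degree two, is orthogonal to $v_1$ and $v_2$, and satisfies
\[
h+v_1+v_2=3e+x,\qquad g-v_1+v_2=3f_2+y
\]
for some unit vector $y$ orthogonal to $e$ and the $f_i$. In particular, $g\cdot h=x\cdot y$.

Let $u$ be any further vertex that misses $x$ and $y$. Reducing the two relations modulo $3$ shows that $u$ is adjacent either to none of $g,h,v_1,v_2$ or to at least three of them. Hence every further neighbour of these four vertices meets $x$ or $y$.

If $y\neq\pm x$, the four vertices induce a subgraph with four components. If $y=\pm x$, they induce one with three. Arrange $\Gamma$ along a line, and take the left neighbour of each of these components together with the right neighbour of the last one. This gives five, respectively four, pairwise nonadjacent light vertices. In either case three of them meet the same coordinate, contrary to Lemma~\ref{lem:light}(b).
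\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:technical}\textup{(a)}]
By Lemmas~\ref{lem:twins} and~\ref{lem:both}, there are exactly two inner coordinates $k,l$. They are the coordinates shared by $g$ and $h$, omitting the odd one if $g,h$ are twins. The link at $k$ is a bipartite graph with even degrees, whose sides are given by the sign of $(v\cdot e_k)(v\cdot e_l)$. Each side has at least two vertices. By Lemma~\ref{lem:light}(a), at most one light vertex of $\Gamma$ has each sign. So each side consists of one heavy and one light vertex, and $\C$ is a block. Its coordinates and vertices are determined by the embedding, so it is the only closed set.
\end{proof}

\section{The size of minimal fillings}\label{sec:size}
Now let $P$ be arbitrary, and fix an embedding of $\Gamma$ in which every coordinate is used. By Lemma~\ref{lem:light}(b), the light vertices at a coordinate induce a graph of \emph{type} $0,1,2,3,4,1+1$ or $2+1$, where we list the sizes of the components. Call the last two types \emph{split}, and let $s$ be the number of split coordinates. A light vertex meeting $k$ is \emph{alone} at $k$ if none of its light neighbours meets $k$.

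Let $E_1$ and $E_2$ count the edges of $\Gamma$ with exactly one and exactly two heavy ends. Each edge between light vertices appears at exactly one coordinate. So \eqref{eq:def} gives
\begin{equation}\label{eq:split}
\df\leq s+\sum_{v\text{ heavy}}\norm v-E_1-E_2=s+\sum_{v\text{ heavy}}w'(v)+E_2.
\end{equation}

\subsection{Clusters}
Form a graph whose nodes are the coordinates and whose edges are the squares between light vertices. Coordinates of types $1+1$, $3$, $2+1$ and $4$ have degrees $1$, $1$, $2$ and $3$, respectively, and all others are isolated. A \emph{cluster} is a component of this graph with at least one edge.

A vertex of $\Gamma$ \emph{belongs} to a cluster if it occurs in one of its squares. An edge between light vertices \emph{belongs} to a cluster if their shared coordinate does. Each belongs to at most one cluster. For a vertex, this is because it meets at most three coordinates, so any two of its squares share a coordinate. Let $h_K$ be the number of edges joining a vertex belonging to the cluster $K$ to a heavy vertex.

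\begin{lem}\label{lem:four}
Suppose that a cluster $K$ contains a coordinate of type $4$. Then it has at most five other coordinates, all split. If $h_K=0$, then $\Gamma$ has a path of six vertices of adjusted weight $1$ whose vertices and edges belong to $K$.
\end{lem}
\begin{proof}
Let $a,b,c,d$ be the light path at the coordinate $k$. The vertices $b$ and $c$ are alone at all their other coordinates. Let $k_{ac},k_{ad},k_{bd}$ be the second coordinates of the squares $ac,ad,bd$. They are distinct by Lemma~\ref{lem:light}(a). So $a$ and $d$ have weight $3$, and they have further neighbours $a'$ and $d'$.

Neither $b$ nor $c$ meets $k_{ad}$, so a third light vertex there would be $a'$ or $d'$. If it were $a'$, then $a'$ would meet $d$ again at $k$ or at $k_{bd}$. Both are excluded by Lemma~\ref{lem:light}(b). By symmetry, $k_{ad}$ has type $1+1$.

If $a'$ is heavy, then $k_{ac}$ has type $1+1$. If $a'$ is light, then it must meet $a$ at $k_{ac}$, where the light vertices are $a',a,c$. The square $a'c$ then leads to a third coordinate $k'$ of $c$. A third light vertex at $k'$ would be a neighbour of $a'$ other than $a$. It would have to meet $c$ again at $k$ or $k_{ac}$, which is impossible. So $k'$ has type $1+1$. Moreover, no light neighbour of $a'$ other than $a$ meets $k_{ac}$ or $k'$. Hence $w'(a')=1$ unless $a'$ has a heavy neighbour.

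The same reasoning applies at $k_{bd}$. The required path is $a',a,b,c,d,d'$.
\end{proof}

\begin{lem}\label{lem:strip}
Every other cluster is a path of coordinates $k_0,\dots,k_t$ whose successive squares have the form $v_0v_1,v_1v_2,\dots,v_{t-1}v_t$. For $0<j<t$, the vertex $v_j$ has weight $3$ and is alone at $k_j$, and $v_{j-1}$ is adjacent to $v_{j+1}$. After reversing the path if necessary, $k_0$ has type $1+1$. If $t\geq2$, then $h_K\geq1$.
\end{lem}
\begin{proof}
The cluster is a path or a cycle. At a coordinate of type $2+1$, the two squares share the vertex that is alone, and their other vertices are adjacent.

Suppose that both coordinates of a square $uv$ have type $2+1$, with $u$ alone at both. Their third light vertices are distinct neighbours $v',v''$ of $v$. Both must meet $u$ again at its third coordinate, contrary to Lemma~\ref{lem:light}(b). So the vertex that is alone changes at each step. This gives the stated form of the squares. Each $v_j$ with $0<j<t$ meets $k_{j-1},k_j,k_{j+1}$, so it has weight $3$.

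The edges $v_{j-1}v_{j+1}$ of $\Gamma$ are distinct, as they appear at distinct coordinates. If the cluster were a cycle, they would contain a closed trail in $\Gamma$. If both ends had type $3$, they would form a closed trail together with the paths at $k_0$ and $k_t$. Both are impossible in a forest.

Finally, let $t\geq2$. The vertex $v_1$ is alone at $k_0$ and $k_1$, and at most one of its light neighbours meets $k_2$. It has two neighbours, so one of them is heavy.
\end{proof}

We call these clusters \emph{strips}. A strip with $t=1$ is a \emph{bridge} if both ends have type $1+1$, and a \emph{bend} otherwise. We record two facts about them.
\begin{enumerate}[label=(F\arabic*)]
\item Let $v_0,z,v_1$ be the light path at the type $3$ end of a bend $K$. If $h_K=0$, then $w'(v_0)=w'(v_1)=1$. Otherwise some $v_i$ would have weight $2$ and a second light neighbour, which would have to meet $k_0$ or $k_1$.
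\item Let $z$ be a vertex of a bridge with no heavy neighbour. Then $w'(z)=1$, and $z$ is the middle vertex at the type $3$ end of another strip. Indeed, $z$ is alone at two coordinates, so it has a third, where both its neighbours meet it. That coordinate cannot have type $4$, since $z$ belongs to only one cluster.
\end{enumerate}

\subsection{Proofs of Theorems~\ref{thm:formula} and~\ref{thm:bounds}}
By Donaldson's theorem, $\delta(L)$ is at most the largest defect of an embedding of $\Gamma$. For lower bounds, note that the plumbing on an induced subgraph of $P$ embeds in the canonical plumbing. It may be replaced there by any negative-definite filling of its boundary.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
All vertices are light, so every cluster is a bend, a bridge, or as in Lemma~\ref{lem:four}. Let there be $m_5$ clusters of the last kind. Let $m_1$ and $m_2$ count the bends whose middle vertex has adjusted weight $0$ and $1$, respectively. By (F2), there are at most $\lfloor m_2/2\rfloor$ bridges. So \eqref{eq:split} gives
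\[
\df\leq s\leq m_1+m_2+2\lfloor m_2/2\rfloor+5m_5.
\]
By (F1) and Lemma~\ref{lem:four}, the clusters other than bridges give paths in $\Gamma$ with adjusted weights $1,0,1$, or $1,1,1$, or $1^{[6]}$. The edges and the end vertices of each path belong to its cluster, so the paths are disjoint. By \eqref{eq:dual}, they correspond to disjoint, mutually nonadjacent copies of $(4)$, $(3,3)$ and $(3,3,3,3,3)$ in $P$. This proves the upper bound.

Conversely, consider the chain $e_1+e_2,\ e_1+x,\ e_1-e_2$. With $x=e_3$ it embeds the dual of $(4)$ in $\Z^3$. With $x=e_3+e_4$ it embeds the dual of $(3,3)$ in $\Z^4$. Adding the chain $e_5+e_6,\ e_5+e_3-e_4,\ e_5-e_6$ to the latter embeds the dual of two copies of $(3,3)$ in $\Z^6$. The dual of $(3,3,3,3,3)$ embeds in $\Z^6$ as
\[
e_2+e_5,\quad e_1+e_2+e_4,\quad e_1+e_3+e_6,\quad e_1-e_2+e_5,\quad e_1-e_3-e_4,\quad e_3-e_6.
\]
These four embeddings have defects $1,1,4,5$, and Theorem~\ref{thm:main}(a) gives corresponding fillings. (The rational homology balls among them also appear in \cite{Lis1,Lis2}.) Group the copies of $(3,3)$ in pairs as far as possible, and make all the replacements. This lowers $b_2$ by the stated amount.
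\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Arrange $P$ along a line, and order its $n_2+n_4+n_{33}$ subgraphs $(2)$, $(4)$ and $(3,3)$ by their left ends. Taking every third one gives at least $\frac13(n_2+n_4+n_{33})$ disjoint, mutually nonadjacent subgraphs. Each $(4)$ and each $(3,3)$ allows us to lower $b_2$ by one. Each pair of copies of $(2)$ allows us to lower it by two, since $L(2,1)\#L(2,1)$ bounds a rational homology ball. At most one copy of $(2)$ is left over. This proves the lower bound.

For the upper bound, call a vertex $z$ of $\Gamma$ \emph{central} if it is light, has degree two, and both its neighbours have $w'\geq1$. Give it the value $1+w'(z)$. By \eqref{eq:dual}, the total value of the central vertices is $n_4+2n_{33}$. Let $f_K$ be the total value of those whose two edges both belong to the cluster $K$.

Give each cluster one unit of charge for each of its split coordinates. For each vertex of a bridge that has no heavy neighbour, move one unit from the bridge to the strip provided by (F2). A strip receives at most one unit, and only if it has a type $3$ end whose middle vertex has $w'=1$. We claim that the resulting charges $s_K$ satisfy
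\[
s_K\leq6h_K+f_K.
\]
\begin{itemize}
\item A cluster as in Lemma~\ref{lem:four} has $s_K\leq5$. If $h_K=0$, then $f_K\geq8$.
\item A bridge has $s_K\leq h_K$.
\item A bend with middle vertex $z$ has $s_K\leq1+w'(z)$. If $h_K=0$, then $z$ is central by (F1).
\item A strip with $t\geq2$ has $s_K\leq t+1$ and $h_K\geq1$. The vertices $v_j$ with $3\leq j\leq t-3$ are distinct and central, so $f_K\geq t-5$.
\end{itemize}
This proves the claim. Summing over the clusters gives $s\leq6E_1+n_4+2n_{33}$.

By \eqref{eq:n2}, there are at most $n_2$ heavy vertices, and their adjusted weights sum to at most $2n_2$. Their degrees sum to $E_1+2E_2\leq2n_2$. Therefore \eqref{eq:split} gives
\[
\df\leq2n_2+6E_1+E_2+n_4+2n_{33}\leq14n_2+n_4+2n_{33}.\qedhere
\]
\end{proof}

\end{document}
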